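\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}
\usepackage{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Short Proof of the Cubic Bound on Machine-Learned Trust}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why does a penalty on complex beliefs limit the number of situations in which players can trust each other? Spiegler (2025) showed that when each belief category costs $c$ and $2cm^{3}>1$, a strong ML equilibrium of his trust game generically cannot support cooperation in $m$ payoff states. I give a short, self-contained proof with the same constant. The max-min problem at the center of the original proof is replaced by the inequality between the arithmetic and geometric means of three numbers. The argument also shows that the overall cooperation rate vanishes as the number of states grows, even without genericity.
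\end{abstract}

\section{Introduction}

A forecasting algorithm that pays for every category it uses will not keep many of them. Cooperation in a dynamic game, on the other hand, can require many categories, because players must foresee the reward for good behavior in each situation they face. Spiegler (2025) captured this conflict with the concept of ML (machine-learning) equilibrium. His main quantitative result, Proposition 2 in that paper, bounds the number of payoff states with any cooperation by $(2c)^{-1/3}$, where $c$ is the cost of a category.

Most of the original proof is spent on bounding the number of categories. It starts from the exact loss of accuracy caused by merging two categories, and sets up a max-min problem over all category probabilities and all gaps between forecasts. It solves for the optimal gaps, and then bounds the remaining problem by using convexity, symmetry and a renormalization that turns it into a cyclic problem. This paper shows that none of this optimization is needed.\bigskip

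\noindent \textit{Preview of model and results}

\noindent Players move in sequence, and each decides whether to trust the next at a state-dependent cost. Their beliefs are averages of actual behavior over the cells of a partition, which is chosen to balance prediction error against the number of cells.

The proof is an accounting exercise. Order the cells by their beliefs, and take two neighbors with average probability $w$ and belief gap $d$. Predicting the midpoint on both cells adds $wd^{2}/2$ to the error and saves $c$. An optimal partition therefore has $wd^{2}\geq 2c$, which implies $w+2d\geq 3(2c)^{1/3}$. But the quantities $w+2d$ add up to less than $3$ over all neighboring pairs. Hence there are fewer than $(2c)^{-1/3}$ such pairs, whereas cooperation in $m$ states generically requires at least $m$ of them.

The same calculation removes genericity from two other results of Spiegler (2025), concerning low cooperation costs and large state spaces. An example shows that the bound cannot be improved by more than a factor of two.\bigskip

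\noindent \textit{Related literature}

\noindent The model and the theorem are due to Spiegler (2025), whose proof is the only earlier one I know of. His solution concept builds on the analogy-based expectations of Jehiel (2005) and the endogenous clustering of Jehiel and Weber (2024). I keep two of his ideas: counting cells by means of a graph of indifference conditions, and testing a partition against mergers of neighboring cells. Step 1 of my proof is a condensed version of his Steps 1 and 2. The simplification is my Step 2, which replaces his Lemma 1 (the exact merger formula, familiar from the clustering method of Ward (1963)) and his Steps 3 and 4.

The principle that a large collection of cells must contain a pair that is cheap to merge is well known in channel quantization. Pedarsani et al.\ (2011) obtain such a pair by averaging over neighbors, and Kartowsky and Tal (2017) by sphere packing. Step 2 is an argument of the former kind. Summing the arithmetic-geometric mean (AM-GM) inequality term by term is also classical, being the usual proof of H\"{o}lder's inequality. My observation is that these devices, applied to a midpoint prediction, already deliver Spiegler's constant.

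\section{A Model}

This section restates the model of Spiegler (2025). Nature selects a commonly observed payoff state $\theta$, uniformly from a set $\Theta \subset (0,1)$ with $n$ elements. Players $t=1,2,\ldots$ then move one after another. Player $t$ sees the preceding action $h=a_{t-1}$ (where $a_{0}$ is exogenous), picks $a_{t}\in \{0,1\}$, and earns $a_{t+1}-\theta a_{t}$. Action $1$ stands for trust, or cooperation.

A \textit{contingency} is a pair $z=(\theta ,h)\in \Theta \times \{0,1\}$. All players use one strategy $\sigma$, where $\sigma (z)$ is the probability of action $1$ at $z$. The long-run distribution over contingencies is
\[
p_{\sigma }(\theta ,1)=\frac{\sigma (\theta ,0)}{n[\sigma (\theta ,0)+1-\sigma (\theta ,1)]},\qquad
p_{\sigma }(\theta ,0)=\frac{1}{n}-p_{\sigma }(\theta ,1),
\]
with the convention $p_{\sigma }(\theta ,1)=1/(2n)$ if the denominator is zero. Call $\theta$ \textit{cooperative} if it has a positive cooperation rate, that is, if $p_{\sigma }(\theta ,1)>0$. In particular, a state with $\sigma (\theta ,0)=\sigma (\theta ,1)=0$ is not cooperative. The sum $\sum_{\theta }p_{\sigma }(\theta ,1)$ is the \textit{overall cooperation rate}.

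Beliefs come from a partition $\Pi$ of the contingencies. The belief attached to a cell $\pi$ of positive probability is the mean
\[
\hat{\sigma}(\pi )=\frac{1}{p_{\sigma }(\pi )}\sum_{z\in \pi }p_{\sigma }(z)\sigma (z)\in [0,1].
\]
Write $\hat{\sigma}(z)$ for the belief attached to the cell containing $z$. Given a complexity cost $c>0$, the partition is evaluated by its size and its mean squared prediction error:
\[
V_{c,\sigma }(\Pi )=c\,|\Pi |+\sum_{z}p_{\sigma }(z)\,[\sigma (z)-\hat{\sigma}(z)]^{2}.
\]

\begin{definition}[Strong ML equilibrium]
The pair $(\sigma ,\Pi )$ is a strong ML equilibrium (SMLEQ) if it has three properties.\smallskip

\noindent $(i)$ ML-optimality: No partition has a lower value of $V_{c,\sigma }$ than $\Pi$.\smallskip

\noindent $(ii)$ Optimal assignment: For every contingency $z$, no cell of $\Pi$ has a belief closer to $\sigma (z)$ than $\hat{\sigma}(z)$ is.\smallskip

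\noindent $(iii)$ Best-replying: At every contingency $(\theta ,h)$, each action $a$ that is played with positive probability maximizes $\hat{\sigma}(\theta ,a)-\theta a$.
\end{definition}

A cell of probability zero contributes no error, and absorbing it into another cell saves $c$. Thus all cells of an ML-optimal partition have positive probability, and the beliefs in $(ii)$ and $(iii)$ are well defined.

The only fact about squared error that the main proof needs is the following identity, valid for every set $\pi$ of positive probability and every real $y$:
\begin{equation}
\sum_{z\in \pi }p_{\sigma }(z)[\sigma (z)-y]^{2}
=\sum_{z\in \pi }p_{\sigma }(z)[\sigma (z)-\hat{\sigma}(\pi )]^{2}
+p_{\sigma }(\pi )[\hat{\sigma}(\pi )-y]^{2}.
\label{shift}
\end{equation}
To verify it, expand the square around $\hat{\sigma}(\pi )$. The cross term is zero because $\hat{\sigma}(\pi )$ is the mean.

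\begin{definition}[Genericity]
The set $\Theta$ is generic if no signed sum $\pm \theta ^{1}\pm \cdots \pm \theta ^{r}$ of $r\geq 1$ distinct elements of $\Theta$ equals zero.
\end{definition}

This excludes finitely many hyperplanes, which do not depend on $c$, and leaves an open, dense set of full measure.\footnote{Spiegler (2025) does not define genericity formally. His proof uses it to exclude the linear relation created by a cycle of indifference conditions, as mine does. He writes that relation without signs. I include them because beliefs can rise and fall several times along a cycle.}

\section{An Example}

The following example shows how much cooperation an upper bound must allow. It is not used in the proofs. Let the states satisfy $\theta _{1}>1/(2n)$ and $\theta _{j+1}-\theta _{j}>1/n$ for all $j<n$. These inequalities define a nonempty open subset of $(0,1)^{n}$, so $\Theta$ can be taken to be generic. Set
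\[
\sigma (\theta ,0)=\frac{1-\theta }{2},\qquad \sigma (\theta ,1)=\frac{1+\theta }{2},
\]
and let $\Pi$ consist of singletons. Every contingency has probability $1/(2n)$, so all states are cooperative. Beliefs are correct and players are indifferent, which gives $(ii)$ and $(iii)$.

It remains to check $(i)$. Any two of the $2n$ values of $\sigma$ are at least $1/(2n)$ apart. Hence a cell $\pi$ with $r$ members, in any competing partition, contributes an error of
\[
\frac{1}{2n}\cdot \frac{1}{r}\sum_{\{z,z'\}\subseteq \pi }[\sigma (z)-\sigma (z')]^{2}
\geq \frac{1}{2nr}\binom{r}{2}\frac{1}{4n^{2}}=\frac{r-1}{16n^{3}}.
\]
Splitting this cell into singletons removes its error at a cost of $(r-1)c$. So $(\sigma ,\Pi )$ is an SMLEQ whenever $c\leq 1/(16n^{3})$. At the largest such $c$, it has $n=\frac{1}{2}(2c)^{-1/3}$ cooperative states.

\section{General Results}

The main result is Proposition 2 of Spiegler (2025). Proofs appear in the Appendix.

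\begin{proposition}
\label{main}
Let $\Theta$ be generic and let $m$ be a positive integer. If some SMLEQ has at least $m$ cooperative states, then $2cm^{3}<1$. In particular, no such SMLEQ exists when $2cm^{3}>1$.
\end{proposition}

The proof compares a lower and an upper bound on the size of the partition. Incentives give the lower bound. In a cooperative state players must be indifferent, so the state equals the difference between two beliefs, and $m$ generic differences require $m+1$ beliefs. ML-optimality gives the upper bound. Two neighboring cells are worth keeping apart only if they take up enough probability or enough of the unit interval, and both are in fixed supply.

It may seem surprising that a midpoint prediction and the AM-GM inequality suffice for the original constant. The reason is that a large partition best resists mergers when its cells are roughly equally likely and evenly spaced. In that configuration the midpoint is nearly the mean of the merged cell, and $w$ nearly equals $d$, so both estimates are nearly exact.

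Genericity is used only to count differences. The rest of the proof applies to every $\Theta$, with the following consequences.

\begin{corollary}
\label{all}
Let $\Theta$ be arbitrary and put $b=(2c)^{-1/3}$. In every SMLEQ:\smallskip

\noindent $(a)$ Each cooperative state satisfies $\theta \geq 2\sqrt{c}$.\smallskip

\noindent $(b)$ There are fewer than $b(b+1)/2$ cooperative states, and the overall cooperation rate is below $b(b+1)/(2n)$.
\end{corollary}

Part $(a)$ extends to all $n$ the threshold that Spiegler (2025) found for $n=1$. It implies his Proposition 3, which generically rules out $m\geq 1$ cooperative states when $m\cdot \max (\Theta )<\sqrt{2c}$. Indeed, under that inequality no state at all is cooperative. Part $(b)$ shows that for fixed $c$, the overall cooperation rate tends to zero as $n\rightarrow \infty$, a conclusion he obtained for generic $\Theta$.

\section{Conclusion}

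The cubic bound on cooperation follows from adding up one inequality for each pair of neighboring cells. The exponent has a plain source: the cost of a merger contains one factor of probability and two factors of distance. This part of the argument makes no use of the trust game. It bounds the number of categories in any model where a quantity in $[0,1]$ is predicted under squared error with a fixed charge per category.\bigskip \bigskip

\noindent {\LARGE Appendix: Proofs}\bigskip

\noindent {\large Proposition \ref{main}}

\noindent Let $(\sigma ,\Pi )$ be an SMLEQ with at least $m$ cooperative states. Label the cells $\pi _{0},\ldots ,\pi _{k}$ so that their beliefs satisfy $0\leq x_{0}\leq \cdots \leq x_{k}\leq 1$, and let $p_{0},\ldots ,p_{k}>0$ be their probabilities.\bigskip

\noindent \textbf{Step 1}: $k\geq m$.\smallskip

\noindent \textbf{Proof}: Every cooperative state $\theta$ satisfies
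\begin{equation}
\hat{\sigma}(\theta ,1)-\hat{\sigma}(\theta ,0)=\theta .
\label{indifference}
\end{equation}
Otherwise the best reply at $\theta$ is unique and is played after both histories. Since $\theta$ is cooperative, this means $\sigma (\theta ,0)=\sigma (\theta ,1)=1$. Optimal assignment then gives both contingencies the highest belief $x_{k}$. But equal beliefs make action $0$ the unique best reply, a contradiction.

For each cooperative $\theta$, draw an edge between the cells containing $(\theta ,0)$ and $(\theta ,1)$. The changes in belief around a cycle (including a pair of parallel edges) add up to zero, and by (\ref{indifference}) they form a signed sum of distinct states. Genericity therefore excludes cycles. A graph on $k+1$ nodes without cycles has at most $k$ edges, so $m\leq k$. $\square$\bigskip

\noindent \textbf{Step 2}: $2ck^{3}<1$.\smallskip

\noindent \textbf{Proof}: For $i=1,\ldots ,k$, let $w_{i}=(p_{i-1}+p_{i})/2$ and $d_{i}=x_{i}-x_{i-1}$. Merge $\pi _{i-1}$ with $\pi _{i}$, and predict $(x_{i-1}+x_{i})/2$ on their union. By (\ref{shift}), the error rises by
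\[
(p_{i-1}+p_{i})\left( \frac{d_{i}}{2}\right) ^{2}=\frac{w_{i}d_{i}^{2}}{2}.
\]
Predicting the mean of the union does at least as well, again by (\ref{shift}). As the merger saves $c$, ML-optimality gives $w_{i}d_{i}^{2}\geq 2c$. Now apply the AM-GM inequality to the three numbers $w_{i},d_{i},d_{i}$ and sum over $i$:
\[
3k\sqrt[3]{2c}\;\leq \;\sum_{i=1}^{k}(w_{i}+2d_{i})\;=\;1-\frac{p_{0}+p_{k}}{2}+2(x_{k}-x_{0})\;<\;3.
\]
Dividing by $3$ and cubing proves the claim. $\square$\bigskip

\noindent Together, the two steps give $2cm^{3}\leq 2ck^{3}<1$. $\blacksquare$\bigskip

\noindent {\large Corollary \ref{all}}

\noindent Assume that some state is cooperative, since otherwise there is nothing to prove. Neither (\ref{indifference}) nor Step 2 used genericity.

For $(a)$, let $\theta$ be cooperative. By (\ref{indifference}), two cells have beliefs exactly $\theta$ apart. Their total probability is at most $1$, so the midpoint calculation in Step 2 shows that merging them adds at most $\theta ^{2}/4$ to the error. Hence $c\leq \theta ^{2}/4$.

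For $(b)$, equation (\ref{indifference}) assigns distinct pairs of cells to distinct cooperative states. There are $k(k+1)/2$ pairs, and $k<b$ by Step 2. Finally, each cooperative state adds at most $1/n$ to the overall cooperation rate. $\blacksquare$

\begin{thebibliography}{9}

\bibitem{J} Jehiel, P. (2005). Analogy-based expectation equilibrium. Journal of Economic Theory 123, 81--104.

\bibitem{JW} Jehiel, P. and G. Weber (2024). Endogenous clustering and analogy-based expectation equilibrium. Working paper.

\bibitem{KT} Kartowsky, A. and I. Tal (2017). Greedy-merge degrading has optimal power-law. arXiv:1703.04923.

\bibitem{PHTT} Pedarsani, R., S. H. Hassani, I. Tal, and E. Telatar (2011). On the construction of polar codes. Proceedings of the IEEE International Symposium on Information Theory, 11--15.

\bibitem{S} Spiegler, R. (2025). Machine-learning to trust. arXiv:2507.10363.

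\bibitem{W} Ward, J. H. (1963). Hierarchical grouping to optimize an objective function. Journal of the American Statistical Association 58, 236--244.

\end{thebibliography}

\end{document}
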